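\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\thetheorem{\thesection.\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jc}{\mathcal J}
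\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\As}{\mathsf A}
\newcommand{\as}{\mathsf a}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Rs}{\mathsf R}
\newcommand{\Ws}{\mathsf W}
\newcommand{\Zs}{\mathsf Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\kb}{\breve\kappa}
\newcommand{\mb}{\breve\mu}
\newcommand{\ku}{\underline k}

\begin{document}

\title[Widths of whispering gallery resonances]{Widths and enumeration of whispering gallery resonances in graded index micro-disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the TM and TE resonances of polar index $m\to\infty$ of a dielectric disk with a radial optical index. For a fixed radial index $j$ and three types of potential wells, Balac, Dauge and Moitier expanded the real parts of such resonances and proved that the imaginary parts are $\Oc(m^{-\infty})$.

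We show that, for an arbitrary profile, the resonances near the real axis in the range of total internal reflection are in one-to-one correspondence with the eigenfrequencies of a real Sturm--Liouville problem. We deduce complete asymptotic expansions of the exponentially small imaginary parts for the three types of wells, and equivalents for degenerate wells of any finite order. If further wells lie closer to the center, these formulas hold for the sum of the widths in a cluster, and they can fail for individual resonances. For a single non-degenerate well we obtain explicit equivalents that are uniform in $j$, from the bottom of the well to beyond the critical angle.
\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

%============================
\section*{Introduction}
%============================

\subsection*{Motivation}
A dielectric disk traps light by total internal reflection, but its curved boundary always lets some of it escape. The real part of a scattering resonance $k$ is the frequency of the trapped wave. The \emph{width} $-\Im k>0$ is its decay rate, and it determines the radiative Q factor.

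For disks with a radially varying index $n(r)$, \textsc{Balac}, \textsc{Dauge} and \textsc{Moitier} \cite{BDM} constructed real quasi-resonances $\ku_j(m)$, where $j$ is fixed and the polar index $m$ tends to infinity. They proved that there are true resonances at distance $\Oc(m^{-\infty})$. Their work leaves three questions open.
\begin{enumerate}
\item Do these resonances have polar index $m$? This is called plausible at the end of \cite[Sec.~7]{BDM}.
\item Are they unique and simple, and what are all the other resonances near the real axis, in particular when $j$ grows with $m$?
\item What are the widths? The introduction of \cite{BDM} proposes, on formal grounds, a bound $\Oc(\e^{-2S_0m})$ up to a power of $m$.
\end{enumerate}
The present paper addresses these three questions.

\subsection*{Investigation framework}
Take the radius equal to $1$ and set $\rho=r\,n(r)$. The effective potential is $\rho^{-2}$, so its wells are the local maxima of $\rho$. The three cases of \cite{BDM} are \textsc{(a)} a half-triangular well at $r=1$, \textsc{(b)} a half-quadratic well at $r=1$, and \textsc{(c)} a quadratic well inside the disk.

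The exterior medium acts through its Dirichlet-to-Neumann coefficient. Keeping only the real part of this coefficient gives a real eigenvalue problem. The imaginary part is a perturbation of rank one, which is exponentially small when $\Re k\le(1-\ve)m$. We study this perturbation by complex analysis in $k$, which requires no regularity of $n$ and no separation of the eigenvalues. The widths are then expressed through real eigenfunctions.

\subsection*{Connection with literature}
For a constant index, formulas for the widths follow from the asymptotics of Bessel functions, see \textsc{Lam}, \textsc{Leung} and \textsc{Young} \cite{LLY}. \textsc{Hentschel} and \textsc{Schomerus} \cite{HS} relate the widths to a Fresnel coefficient corrected for curvature. Recently \textsc{Waters} \cite{Wat} proved that a homogeneous ball has Maxwell resonances with $|\Im k|\le C\e^{-c\Re k}$. For convex transparent obstacles, resonances tending rapidly to the real axis are due to \textsc{Popov} and \textsc{Vodev} \cite{PV}, and bounds in terms of reflectivity and chord lengths to \textsc{Galkowski} \cite{Gal}. \textsc{Bellassoued} \cite{Bel} proved an exponential lower bound for the widths of transparent obstacles.

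For Schr\"odinger operators with a non-degenerate well in an island, the first width was expanded by \textsc{Helffer} and \textsc{Sj\"ostrand} \cite{HeSj2} for analytic potentials, and by \textsc{Fujii\'e}, \textsc{Lahmar-Benbernou} and \textsc{Martinez} \cite{FLM} for smooth ones. One-dimensional results include \cite{HaSi,Ser}. Our potential has a jump, and in cases \textsc{(a)} and \textsc{(b)} the jump is at the bottom of the well.

We use several classical ideas. The expression of a width as a flux divided by a mass goes back to Gamow. The WKB construction at a well and the decoupling of wells by Agmon estimates follow \cite{HeSj1}. Error bounds for turning point approximations are taken from \textsc{Olver} \cite{Olv}. Identity \eqref{eq:virial} is the well-known hypervirial identity, and the factor $F_j$ of case \textsc{(c)} is the one found by \textsc{Furry} \cite{Fur}. To our knowledge, neither the enumeration of the resonances nor the asymptotics of their widths had been proved for a variable index.

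\subsection*{What is not covered}
For a degenerate interior well we obtain only the leading term of the width. For an interior well that is separated from the boundary by another well at least as deep, we answer question (1) but give no explicit equivalent of the width. Our explicit equivalents that are uniform in all $j$ require a single non-degenerate well.

\subsection*{Organization of the paper}
The results are stated in Section \ref{sec:main}. Section \ref{sec:red} contains the reduction to a real problem, and Section \ref{sec:single} applies it to single wells. Section \ref{sec:bottom} deals with a fixed radial index. The uniform formulas are proved in Sections \ref{sec:a} and \ref{sec:bc}. The facts that we need about Hankel functions and turning points are collected in the appendix.

\subsection*{Notation}
We set $\N=\{0,1,\dots\}$. The positive constants $c,C$ do not depend on $m$, which is always large. We write $f\asymp g$ if $cg\le f\le Cg$, and $\sim$ denotes a complete asymptotic expansion. The zeros of $\As(\zeta)=\Ai(-\zeta)$ are $0<\as_0<\as_1<\cdots$.

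%============================
\section{Problem setting and main results}\label{sec:main}
%============================

\subsection{Resonances of polar index $m$}
Let $p=1$ (TM) or $p=-1$ (TE). We look for outgoing weak solutions of
\[
 -\operatorname{div}(n^{p-1}\nabla u)=k^2n^{p+1}u\quad\text{in }\R^2 .
\]
The disk has radius $1$; for radius $R$, replace $k$ by $kR$. Unless stated otherwise we make the assumption of \cite{BDM}.

\begin{assumption}\label{as:n}
The index $n=n(r)$ is smooth and larger than $1$ on $[0,1]$, and equals $1$ for $r>1$.
\end{assumption}

We use the variable $t=\log r$, and a prime on a function of $t$ denotes $\partial_t$. Set $a=n^{p-1}$ and $\rho=rn$. Let $n_0$ and $a_0$ be the interior values of $n$ and $a$ at $r=1$. For $u=w\,\e^{\ic m\theta}$ with $m\ge1$, the equation in the disk is
\begin{equation}\label{eq:ode}
 -(aw')'+a\,(m^2-k^2\rho^2)\,w=0,\qquad t<0 .
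\end{equation}
Its form is coercive near $t=-\infty$. So there is a solution $\vp=\vp(\cdot,k)\in \mathrm H^1(\R_-)$, unique up to a factor, which can be chosen locally holomorphic in $k$ and real for real $k$. Outside the disk, $w$ is a multiple of the Hankel function $\Hs^{(1)}_m(kr)$. The set $\Rc(m)$ of \emph{resonances of polar index $m$} thus consists of the zeros in $\Re k>0$ of
\[
 \Hs_m^{(1)}(k)\,(a\vp')(0)-k\,\Hs_m^{(1)\prime}(k)\,\vp(0).
\]
Their multiplicity is their order as zeros. They satisfy $\Im k<0$, by self-adjointness and Rellich's theorem. In the regions that we consider, $\Hs_m^{(1)}$ does not vanish and the resonance condition is
\begin{equation}\label{eq:modal}
 (a\vp')(0)=\Lambda(k)\,\vp(0),\qquad \Lambda(k)=k\,\Hs_m^{(1)\prime}(k)/\Hs_m^{(1)}(k).
\end{equation}
Let $\mathsf N=\mathsf J_m^2+\mathsf Y_m^2$. The Wronskian of the Bessel functions gives
\[
 \Lambda=B+\ic\Gamma,\qquad B(k)=\frac{k\,\mathsf N'(k)}{2\,\mathsf N(k)},\qquad \Gamma(k)=\frac2{\pi \mathsf N(k)} .
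\]
On the positive axis $B<0<\Gamma$. For $0<z<1$ we have, by Lemma \ref{lem:hankel},
\begin{equation}\label{eq:debye}
\begin{gathered}
 B(mz)=-mT(z)+\Oc(1),\qquad \Gamma(mz)=mT(z)\,\e^{-2mS(z)}\big(1+\Oc(m^{-1})\big),\\
 T(z)=\sqrt{1-z^2},\qquad S(z)=\artanh T(z)-T(z)>0 .
\end{gathered}
\end{equation}

\begin{definition}
A \emph{guided frequency} is a number $x>0$ such that $\vp=\vp(\cdot,x)$ satisfies $(a\vp')(0)=B(x)\vp(0)$. The guided frequencies form a set $\Xc=\{x_0<x_1<\cdots\}$, which depends on $m$. With $\vp_j=\vp(\cdot,x_j)$, we set
\begin{equation}\label{eq:gamow}
 \mu_j=\frac{\vp_j(0)^2}{2x_j\int_{\R_-}a\rho^2\vp_j^2\dd t+B'(x_j)\,\vp_j(0)^2},\qquad \gamma_j=\mu_j\,\Gamma(x_j).
\end{equation}
\end{definition}

\subsection{Enumeration of the resonances}

\begin{theorem}\label{th:A}
Assume only that $n$ is measurable on $[0,1]$ and lies between two positive constants. Let $0<\ve<\frac12$. There are $c,C>0$ such that the following holds for large $m$.

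\smallskip
(i) For some $X\in[(1-\ve)m,(1-\ve)m+1]$, the elements of $\Rc(m)$ in
$\{0<\Re k<X,\ \Im k>-cm\}$, repeated according to multiplicity, can be listed as $k_j$, one for each $x_j<X$, so that
\[
 |k_j-x_j|\le Cm\,\Gamma(x_j).
\]
The function $\vp_j$ has exactly $j$ zeros.

\smallskip
(ii) Let $\Cc$ be a circle with center $x\in[\ve m,(1-\ve)m]$ and radius $\delta\le1$, at distance at least $\delta'\in(0,\delta]$ from $\Xc$. If $\eta:=\Gamma(x)\,\delta^2/\delta'^3\le c$, then $\Cc$ encloses as many elements of $\Rc(m)$ as of $\Xc$, and their sums satisfy
\begin{equation}\label{eq:sum}
 \sum k-\sum x_j=-\ic\Big(\sum\gamma_j\Big)\big(1+\Oc(\eta)\big).
\end{equation}
\end{theorem}

Given $r_*=\e^{t_*}\in(0,1]$, we set $\rho_*=r_*n(r_*)$ and define the tunneling action
\[
 A(x)=mS(x/m)+\int_{t_*}^0(m^2-x^2\rho^2)_+^{1/2}\dd t,\qquad 0<x<m .
\]
For a single well, however degenerate or flat, the sums in \eqref{eq:sum} reduce to one term.

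\begin{theorem}\label{th:B}
Assume that $\rho$ is non-decreasing for $r\le r_*$ and non-increasing for $r_*\le r\le1$. Then, uniformly for all $j$ with $x_j\le(1-\ve)m$, the resonance $k_j$ is simple and
\begin{equation}\label{eq:single}
 k_j=x_j-\ic\gamma_j\big(1+\Oc(\e^{-cm})\big).
\end{equation}
Moreover $m^{-C}\le\gamma_j\,\e^{2A(x_j)}\le m^C$.
\end{theorem}

\subsection{Fixed radial index}

\begin{definition}
The point $r_*$ is a \emph{well of order} $\nu\ge1$ if, with $s=t-t_*$ and $t\le0$,
\[
 1-\rho^2/\rho_*^2=\omega|s|^\nu+\Oc(|s|^{\nu+1})\quad\text{as }s\to0,\qquad\omega>0 .
\]
It is \emph{visible} if $\rho<\rho_*$ for $r_*<r\le1$. It is \emph{dominant} if $\rho<\rho_*$ for all $r\le1$ other than $r_*$.
\end{definition}

A well at $r_*=1$ is always visible, and a visible well has $\rho_*\ge n_0>1$. Set $\kb=1+r\partial_rn/n$ and $\mb=2-r^2\partial_r^2n/n$, both evaluated at $r_*$. The cases of \cite{BDM} are
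\[
 \text{\textsc{(a)}}\ \ r_*=1,\ \nu=1,\ \omega=2\kb;\qquad
 \text{\textsc{(b)}}\ \ r_*=1,\ \nu=2,\ \omega=\mb;\qquad
 \text{\textsc{(c)}}\ \ r_*<1,\ \nu=2,\ \omega=\mb .
\]
We denote by $\ku_j(m)$ the quasi-resonances of \cite[Secs.~4.1, 5.1, 6.1]{BDM}.

Let $(\lambda_j,\psi_j)_{j\in\N}$ be the normalized eigenpairs of $-\partial_\sigma^2+\omega|\sigma|^\nu$. This operator acts on $\R$ if $r_*<1$, and on $\R_-$ with the Dirichlet condition if $r_*=1$. Let $\beta=\frac1{\nu+2}$ for odd $\nu$ and $\beta=\frac2{\nu+2}$ for even $\nu$.

\begin{theorem}\label{th:C}
Let $r_*$ be a visible well of order $\nu$, and let $j\in\N$. There are positive numbers $x^*_j=x_j^*(m)$ such that
\begin{equation}\label{eq:real}
 (\rho_*x_j^*)^2-m^2\sim m^{\frac4{\nu+2}}\Big(\lambda_j+\sum_{i\ge1}\lambda_{j,i}\,m^{-i\beta}\Big),
\end{equation}
with the following property. For every $N\ge2$ and large $m$, the disk $|k-x_j^*|\le m^{-N}$ meets $\Rc(m)$, and the sum $\Delta_j(m)$ of the widths of the elements of $\Rc(m)$ in this disk behaves as follows.

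\smallskip
(i) If $r_*=1$, then
\begin{equation}\label{eq:bdry}
 \Delta_j(m)\sim\frac{a_0\,\psi_j'(0)^2}{2\sqrt{n_0^2-1}}\;m^{\frac6{\nu+2}-2}\,\e^{-2A(x_j^*)}\Big(1+\sum_{i\ge1}c_i\,m^{-i\beta}\Big).
\end{equation}

(ii) If $r_*<1$, set $T_*=T(1/\rho_*)$ and $T_1=T(n_0/\rho_*)$. Then
\begin{equation}\label{eq:int}
 \Delta_j(m)=\frac{C_j}{2\rho_*}\,\frac{4a_0T_1T_*}{(a_0T_1+T_*)^2}\;m^{\frac4{\nu+2}-1}\,\e^{-2A(x_j^*)}\,(1+o(1)),
\end{equation}
where
\[
 C_j=\lim_{\sigma\to+\infty}\psi_j(\sigma)^2\,(\omega\sigma^\nu-\lambda_j)^{1/2}\exp\Big(2\int_0^\sigma(\omega s^\nu-\lambda_j)_+^{1/2}\dd s\Big)>0 .
\]
If moreover $\nu=2$, then $\Delta_j(m)\sim m^{j+\frac12}\,\e^{-2A(m/\rho_*)}\sum_{i\ge0}c_i\,m^{-i}$ with $c_0>0$.

\smallskip
If the well is dominant, the only element of $\Rc(m)$ in the disk is $k_j$, it is simple, and $\Im k_j=-\Delta_j(m)$. In cases \textsc{(a)}, \textsc{(b)}, \textsc{(c)} we have $x_j^*=\ku_j(m)+\Oc(m^{-\infty})$.
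\end{theorem}

\begin{example}\label{ex:abc}
Let $T_0=T(1/n_0)$ and $S_0=S(1/n_0)$, and note that $S'(z)=-T(z)/z$. In case \textsc{(a)} we have $\psi_j'(0)^2=2\kb$, and by \cite[Sec.~4.1]{BDM}
\[
 n_0\ku_j(m)=m+\tfrac12\as_j(2\kb)^{2/3}m^{1/3}-a_0\kb/T_0+\Oc(m^{-1/3}).
\]
Hence
\[
 \Delta_j(m)=\frac{a_0\kb}{\sqrt{n_0^2-1}}\exp\Big(-2S_0m+T_0\as_j(2\kb)^{2/3}m^{1/3}-2a_0\kb\Big)\big(1+\Oc(m^{-1/3})\big).
\]
The rate $2S_0$ predicted in \cite{BDM} is therefore correct, but the bound $\Oc(m^C\e^{-2S_0m})$ fails for every $C$. In case \textsc{(b)} we have $\psi_j'(0)^2=\pi^{-1/2}4^{1-j}(2j+1)\binom{2j}j\mb^{3/4}$, and
\[
 \Delta_j(m)=\frac{a_0\,\psi_j'(0)^2}{2\sqrt{n_0^2-1}}\;m^{-1/2}\exp\Big(-2S_0m+(4j+3)T_0\sqrt{\mb}\Big)\big(1+\Oc(m^{-1/2})\big).
\]
In case \textsc{(c)} we have $C_j=\sqrt{\mb/2\pi}\,\big((j+\frac12)/\e\big)^{j+1/2}/j!$.
\end{example}

Question (1) has a positive answer even for wells that are not visible.

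\begin{proposition}\label{pr:polar}
In cases \textsc{(a)}, \textsc{(b)}, \textsc{(c)}, with no further hypothesis, $\dist(\ku_j(m),\Rc(m))=\Oc(m^{-\infty})$.
\end{proposition}

On the other hand, the sum in Theorem \ref{th:C} cannot in general be replaced by one of its terms.

\begin{proposition}\label{pr:twin}
For $p=1$ there is an index with a visible well of type \textsc{(c)} such that, for every $j$, every $N\ge2$ and large $m$, the disk of Theorem \ref{th:C} contains exactly two elements of $\Rc(m)$. Each of them has width $(\frac12+o(1))\Delta_j(m)$.
\end{proposition}

\subsection{All radial indices}
For real $x$ we define the radial phase, the radial travel time, the normal wave number at the boundary and, when $xn_0>m$, a reflection coefficient:
\[
 \Phi(x)=\int_{\R_-}(x^2\rho^2-m^2)_+^{1/2}\dd t,\qquad \tau=\frac{\mathrm d\Phi}{\mathrm dx},\qquad q=(x^2n_0^2-m^2)_+^{1/2},\qquad
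 \Rs=\frac{\Lambda-\ic a_0q}{\Lambda+\ic a_0q}.
\]
Since $B<0$, we can take $\arg\Rs\in(0,\pi)$.

\begin{theorem}\label{th:D}
Let $\ell\in(1,n_0]$ be such that $\rho'>0$ at every $t\le0$ where $\rho\le\ell$. Fix $Y,\ve>0$. The following holds for large $m$, with uniform remainders.

\smallskip
(i) Every $k=x+\ic y\in\Rc(m)$ with $x\ge m/\ell$ and $y\ge-Y$ is simple, and for some $j\in\N$
\begin{gather}
 \Phi(x)+\tfrac12\arg\Rs(x)=\tfrac23\as_j^{3/2}+\Oc(m^{-2/3}),\label{eq:BS}\\
 y=\frac{\log|\Rs(x)|}{2\tau(x)}\,\big(1+\Oc(m^{-2/3})\big).\label{eq:fresnel}
\end{gather}
If $x\le(1-\ve)m$, then $k$ is the resonance $k_j$ of Theorem \ref{th:A}.

\smallskip
(ii) Conversely, let $x\ge(1+\ve)m/\ell$ and $y\ge-Y$ solve \eqref{eq:BS}--\eqref{eq:fresnel} without remainders. Then exactly one element of $\Rc(m)$ lies within distance $c$ of $x+\ic y$, and its distance is $\Oc(m^{-2/3})$.

\smallskip
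(iii) There are smooth functions $\mathsf c_i$ on $[1/\ell,1)$, with $\mathsf c_0>0$, such that
\[
 -\Im k_j\sim\e^{-2mS(z)}\sum_{i\ge0}\mathsf c_i(z)\,m^{-i},\qquad z=\frac{\Re k_j}m,
\]
uniformly for all $j$ with $1/\ell\le z\le1-\ve$.
\end{theorem}

If $\rho'>0$ everywhere, we may take $\ell=n_0$. Since all guided frequencies then exceed $m/n_0+cm^{1/3}$, Theorem \ref{th:D} describes every element of $\Rc(m)$ in the strip $\Im k\ge-Y$. The error in \eqref{eq:fresnel} is relative, although the widths range from exponentially small to order one. In cases \textsc{(b)} and \textsc{(c)} the remaining range is covered by the next result.

\begin{theorem}\label{th:E}
Assume that $r_*$ is a well of order $2$ and is the only critical point of $\rho$, so that Theorem \ref{th:D} applies with every $\ell\in(1,n_0)$. If $\ell<n_0$ is close enough to $n_0$, then, uniformly for all $j$ with $x_j\le m/\ell$,
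\begin{equation}\label{eq:E}
 -\Im k_j=F_j\,\frac{a_0\,\Gamma\,\Im\Zs}{\tau\,|B-a_0\Zs|^2}\bigg|_{x=x_j}(1+o(1)).
\end{equation}
In case \textsc{(b)},
\[
 \Zs=\ic q,\qquad F_j=\frac{\sqrt\pi\,(2j+1)}{4^j\sqrt{4j+3}}\binom{2j}j .
\]
In case \textsc{(c)}, extend the interior function $\rho$ smoothly a little beyond $t=0$, and let $\xi(t)$, $t\ge t_*$, be the smooth increasing solution of $\xi\,\xi'^2=m^2-x^2\rho^2$. With $\Ws=\Ai+\ic\Bi$,
\[
 \Zs=\xi'(0)\,\frac{\Ws'(\xi(0))}{\Ws(\xi(0))},\qquad F_j=\frac{\sqrt{2\pi}}{j!}\Big(\frac{j+\frac12}\e\Big)^{j+\frac12}.
\]
\end{theorem}

In particular, Theorems \ref{th:D} and \ref{th:E} give the width of every resonance in a strip for the model profiles $n=n_0\sqrt{1+\delta(1-r)}$ of \cite{BDM}, for all $\delta\ge0$.

%============================
\section{Proximity between guided frequencies and true resonances}\label{sec:red}
%============================

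In this section $n$ is as in Theorem \ref{th:A}. Choose $\ve'<\ve/2$ with $2\ve'\sup\rho<1$, and let
\[
 \Dc=\{\ve'm\le\Re k\le(1-\ve')m,\ |\Im k|\le cm\},\qquad c\le\ve' .
\]
If $c$ is small, Lemma \ref{lem:hankel} shows that on a slightly larger rectangle
\begin{equation}\label{eq:ext}
 -\Re B\asymp m,\qquad \Re B'\asymp1,\qquad \Gamma'/\Gamma=\Oc(1),
\end{equation}
and that $\Gamma$ is exponentially small there. In particular $\Im B(x+\ic y)/y\asymp1$.

\subsection{Sturm theory}
Solutions of \eqref{eq:ode} satisfy
\begin{equation}\label{eq:green}
 (aw'\bar w)'=a|w'|^2+a(m^2-k^2\rho^2)|w|^2 .
\end{equation}
For real $k=x$ we put $P=m^2-x^2\rho^2$ and $Q=-P$. We denote by $\chi$ the solution with $\chi(0)=1$ and $(a\chi')(0)=B(x)$. By \eqref{eq:green},
\begin{equation}\label{eq:mono}
 \vp\vp'>0\text{ on }(-\infty,t]\text{ if }P\ge0\text{ there},\qquad
 \chi\chi'<0\text{ on }[t,0]\text{ if }P\ge0\text{ there}.
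\end{equation}
For a real solution $w$, let $Z_w=aw'+\ic mw$ and let $\theta_w$ be a continuous argument of $Z_w$. We normalize by $\theta_\vp\in(0,\frac\pi2)$ near $-\infty$ and $\theta_\chi(0)\in(\frac\pi2,\pi)$. Since $(aw'\partial_xw-aw\,\partial_xw')'=2xa\rho^2w^2$, we have
\begin{equation}\label{eq:prufer}
 \partial_x\theta_\vp(t)=\frac{2mx\int_{-\infty}^ta\rho^2\vp^2}{|Z_\vp(t)|^2},\qquad
 -\partial_x\theta_\chi(t)=\frac{mB'(x)+2mx\int_t^0a\rho^2\chi^2}{|Z_\chi(t)|^2}.
\end{equation}
The guided frequencies are the solutions of $\theta_\vp-\theta_\chi\in\pi\mathbb Z$, at any fixed $t$. At $t=0$ this difference lies in $(-\pi,0)$ for $x\le\ve'm$, and it increases on $\Dc\cap\R$. So it equals $j\pi$ at $x_j$, and $\vp_j$ has $j$ zeros.

For $x=\Oc(m)$, we have $\theta_\vp<\frac\pi2$ on a fixed half-line and $\theta_\vp'=\Oc(m)$. Hence $\theta_\vp(0)=\Oc(m)$, and $\Xc\cap\Dc$ has $\Oc(m)$ elements.

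\subsection{Resolvent estimates}
We equip $\mathrm H^1(\R_-)$ with the norm $\|w\|^2=\int(|w'|^2+m^2|w|^2)$, so that $|w(t)|^2\le\|w\|^2/m$. The dual norm is $\|\cdot\|_*$. Define $\Lc(k)$ by the symmetric bilinear form
\[
 \langle\Lc(k)w,f\rangle=\int_{\R_-}a\big(w'f'+(m^2-k^2\rho^2)wf\big)\dd t-B(k)\,w(0)f(0).
\]

\begin{lemma}\label{lem:res}
(i) For $k\in\Dc\setminus\Xc$, we have $\|\Lc(k)^{-1}\|\le Cm/\min(1,\dist(k,\Xc))$.

(ii) Let $x\in\Dc\cap\R$, $\|f\|=1$ and $\|\Lc(x)f\|_*=\Oc(m^{-\infty})$. Then $x=x_j+\Oc(m^{-\infty})$ for some $j$. If $x_j$ is at distance at least $m^{-C}$ from the rest of $\Xc$, then $f$ is a multiple of $\vp_j$ modulo $\Oc(m^{-\infty})$.

(iii) Let $k\in\Dc$ and let $\Psi\ge0$ be bounded and Lipschitz. If $m^2-\Re(k^2)\rho^2-m^2\Psi'^2\ge cm^2$ where $\Psi>0$, then
$\|\e^{m\Psi}w\|\le C\|\e^{m\Psi}\Lc(k)w\|_*+C\|w\|$.
\end{lemma}

\begin{proof}
(i) Since $\rho\to0$ at $-\infty$, the operator $\Lc(k)$ is a compact perturbation of a coercive one. So it is invertible as soon as it is injective. Let $k=x+\ic y$ and $I=|\langle\Lc(k)w,\bar w\rangle|$. By \eqref{eq:ext}, the imaginary and real parts of the form give
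\[
 m|y|\int\rho^2|w|^2\le CI,\qquad \|w\|^2\le CI+Cm^2\int\rho^2|w|^2 .
\]
Thus $\|\Lc(k)^{-1}\|\le Cm/|y|$, and $\Lc^{-1}$ is holomorphic outside $\Xc$.

Let $2\delta=\min(1,\dist(k,\Xc))$. We may assume $|y|\le\delta/2$. Then $\Lc(\kappa)^{-1}$ is holomorphic for $|\kappa-x|\le\delta$. On the boundary of this disk $|(\kappa-x)^2-\delta^2|=2\delta|\Im\kappa|$. By the maximum principle, $((\kappa-x)^2-\delta^2)\Lc(\kappa)^{-1}$ is bounded by $Cm\delta$. Taking $\kappa=k$ gives (i).

(ii) The first claim follows from (i). Also by (i), the pole of $\Lc^{-1}$ at $x_j$ is simple, and the range of its residue lies in the kernel $\mathbb C\vp_j$. The regular part $H(k)$ is polynomially bounded near $x_j$, by Cauchy's formula. Letting $k\to x$ in $f=\Lc(k)^{-1}\Lc(k)f$ gives $f-H(x)\Lc(x)f\in\mathbb C\vp_j$.

(iii) With $f=\e^{m\Psi}w$, this follows from $\Re B<0$ and Agmon's identity
\[
 \Re\langle\Lc w,\e^{2m\Psi}\bar w\rangle=\int a\big(|f'|^2+(m^2-\Re(k^2)\rho^2-m^2\Psi'^2)|f|^2\big)-\Re B\,|f(0)|^2 .\qedhere
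\]
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
There is no resonance with $|k|\le2\ve'm$. Indeed $\Re\Lambda<0$ there by Lemma \ref{lem:hankel}, which contradicts the real part of the integral of \eqref{eq:green}. So we can work in $\Dc$.

Let $u$ solve $\langle\Lc(k)u,f\rangle=f(0)$ for all $f$, and set
\begin{equation}\label{eq:G}
 G(k)=u(0)=\frac{\vp(0)}{(a\vp')(0)-B(k)\vp(0)} .
\end{equation}
Lemma \ref{lem:res} gives $|G(k)|\le C/\min(1,\dist(k,\Xc))$. By the identity preceding \eqref{eq:prufer}, the polar part of $G$ at $x_j$ is $\mu_j/(x_j-k)$, and $\mu_j>0$. By \eqref{eq:modal}, the zeros of $1-\ic\Gamma G$ are the resonances, with their multiplicities. Its poles are the $x_j$, and they are simple.

(i) If $C_1$ is large, then $|\Gamma G|\le\frac12$ outside the disks $|k-x_j|<C_1\Gamma(x_j)$. So all resonances lie in these disks. By the argument principle, each component of their union contains as many resonances as guided frequencies. There are $\Oc(m)$ disks, all exponentially small. By \eqref{eq:ext}, the component of $x_j$ therefore has diameter $\Oc(m\Gamma(x_j))$. It remains to choose $X$ so that the line $\Re k=X$ avoids the disks.

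(ii) Let $G_1=\sum\mu_j/(x_j-k)$ and $\mu=\sum\mu_j$, with sums over the $x_j$ inside $\Cc$, and let $G_0=G-G_1$. Integrating $G$ along $\Cc$ gives $\mu\le C\delta/\delta'$. Hence $|G_1|\le\mu/\delta'\le C\delta/\delta'^2$ on $\Cc$, and $|G_0|\le C\delta/\delta'^2$ in the whole disk. Write
\[
 1-\ic\Gamma G=(1-\ic\Gamma G_0)(1-\ic\Gamma_1G_1),\qquad \Gamma_1=\frac\Gamma{1-\ic\Gamma G_0}=\Gamma\,(1+\Oc(\eta)).
\]
The first factor has no zero or pole in the disk. The second is $1+\Oc(\eta)$ on $\Cc$. So the numbers of zeros and poles agree, and
\[
 \sum k-\sum x_j=\frac{-1}{2\pi\ic}\oint_\Cc\log(1-\ic\Gamma_1G_1)\dd k
 =-\ic\sum\mu_j\Gamma_1(x_j)+\Oc\Big(\frac{\delta\,\Gamma(x)^2\mu^2}{\delta'^2}\Big).
\]
The remainder is $\Oc(\eta\,\mu\Gamma(x))$, and $\mu\Gamma(x)\asymp\sum\gamma_j$. This proves \eqref{eq:sum}.\qed

\medskip
We record a consequence. \emph{If $x_j\le(1-\ve)m$ is at distance at least $m^{-C}$ from the rest of $\Xc$, then $k_j$ is simple and satisfies \eqref{eq:single}.}

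%============================
\section{Single wells of arbitrary shape}\label{sec:single}
%============================

We prove Theorem \ref{th:B}. By \eqref{eq:mono}, all guided frequencies exceed $m/\rho_*$. For $m/\rho_*<x<m$, the set $\{Q\ge0\}$ is an interval $[t_-,t_+]$ of bounded length containing $t_*$. On this interval, the energy $E_w=w'^2+(1+Q)w^2$ of a real solution satisfies
\begin{equation}\label{eq:sonin}
 E_w'=Q'w^2+2ww'-2(a'/a)w'^2=Q'w^2+\Oc(E_w).
\end{equation}

\subsection{Separation of the guided frequencies}
The function $Q$ does not increase as $t$ moves away from $t_*$. So $E_w\le CE_w(t_*)$ on $[t_-,t_+]$. Together with \eqref{eq:mono}, this gives
\begin{equation}\label{eq:sup}
 \sup_{t\le t_*}\vp^2\le CE_\vp(t_*),\qquad \sup_{t\ge t_*}\chi^2\le CE_\chi(t_*).
\end{equation}
Since $E_w\le C|Z_w|^2$, formulas \eqref{eq:prufer} yield $0<\partial_x(\theta_\vp-\theta_\chi)(t_*)\le Cm^2$. Hence $x_{j+1}-x_j\ge cm^{-2}$, which proves simplicity and \eqref{eq:single}.

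\subsection{Size of the widths}
Let $x=x_j$, and write $f\approx g$ if $m^{-C}\le f/g\le m^C$. By \eqref{eq:sup} and the local elliptic estimate for \eqref{eq:ode}, we have $\int a\rho^2\vp^2\approx E_\vp(t_*)$. The variation of $\log(1+Q)$ on $[t_*,t_+]$ is $\Oc(\log m)$, so \eqref{eq:sonin} gives $E_\vp(t_*)\approx E_\vp(t_+)$. If $t_+=0$, this is $\approx\vp(0)^2$.

If $t_+<0$, we may assume $\vp>0>\vp'$ on $[t_+,0]$. There, set $g=\sqrt{1+P}$, which is monotone, and $U=g\vp-\vp'$. Then
\[
 U'=-gU+(g'+1)\vp+(a'/a)\vp'=\big(-g+\Oc(1+g'/g)\big)\,U .
\]
Moreover $U(t_+)^2\asymp E_\vp(t_+)$ and $U(0)\asymp m\vp(0)$. In both cases we obtain $\mu_j\approx\exp(-2\int_{t_+}^0\sqrt P)$, and \eqref{eq:debye} completes the proof.\qed

%============================
\section{The bottom of a well}\label{sec:bottom}
%============================

From now on we also use $v=a^{1/2}\vp$. It satisfies
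\begin{equation}\label{eq:v}
 v''=(P+b)\,v,\qquad b=(a^{1/2})''/a^{1/2}=\Oc(\e^t).
\end{equation}
At a guided frequency,
\begin{equation}\label{eq:vbc}
 \frac{v'(0)}{v(0)}=\frac{B(x)}{a_0}+\frac{a'(0)}{2a_0},\qquad \frac1{\mu_j}=B'(x)+\frac{2a_0x}{v(0)^2}\int\rho^2v^2\dd t .
\end{equation}
In this section we set
\[
 h=m^{-1/(\nu+2)},\quad s=t-t_*=h^2\sigma,\quad \hat\rho=\rho/\rho_*,\quad \lambda=h^4(x^2\rho_*^2-m^2),\quad
 d(t)=\Big|\int_{t_*}^t(1-\hat\rho^2)_+^{1/2}\Big|.
\]
In \S\S\ref{ss:real}--\ref{ss:wkb} the well is dominant, and we prove Theorem \ref{th:C} with $x_j^*=x_j$.

\subsection{Real parts}\label{ss:real}
In the variable $\sigma$, equation \eqref{eq:v} becomes
\begin{equation}\label{eq:scaled}
 -\partial_\sigma^2v+\big(h^{-2\nu}(1-\hat\rho^2)+h^4b\big)v=\lambda\hat\rho^2v .
\end{equation}
Consider a sequence of guided frequencies, with $m\to\infty$, along which $\lambda$ is bounded. Normalize $\int v^2\dd\sigma=1$. Since $1-\hat\rho^2\ge c\min(|s|^\nu,1)$, the integral of \eqref{eq:green} gives
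\[
 \int\big((\partial_\sigma\vp)^2+\min(|\sigma|^\nu,h^{-2\nu})\,\vp^2\big)\dd\sigma+h^{-\nu}\vp^2\big|_{t=0}\le C .
\]
So a subsequence of $v$ converges in $\mathrm L^2$, and by \eqref{eq:scaled} locally in $C^1$. The limit of $(\lambda,v)$ is an eigenpair $(\lambda_i,\pm\psi_i)$.

By \eqref{eq:mono}, the zeros of $v$ stay in a bounded range of $\sigma$. If $r_*=1$, none of them is near $\sigma=0$, because $\vp\vp'<0$ at the boundary and $\psi_i'(0)\ne0$. So $v$ eventually has exactly $i$ zeros, and \emph{the guided frequency is $x_i$}.

Next we solve \eqref{eq:scaled} by formal series in $h$ starting with $(\lambda_j,\psi_j)$, as is done in \cite{BDM} for $\nu\le2$. The Taylor coefficients in $h$ of the equation are polynomials in $\sigma$. If $r_*=1$, the boundary condition is $v=h^\nu\mathsf b\,\partial_\sigma v$, where $\mathsf b$ is a power series in $m^{-1}$ and $h^{2\nu}\lambda$ with constant term $-a_0/T_0$. At each order we must solve
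\[
 (-\partial_\sigma^2+\omega|\sigma|^\nu-\lambda_j)\,v_i=\lambda^{(i)}\psi_j+f_i ,
\]
where the Schwartz function $f_i$, and the value $v_i(0)$ if $r_*=1$, are known from lower orders. By the Fredholm alternative, there is exactly one $\lambda^{(i)}$ for which a Schwartz solution exists. If $\nu$ is even, only even powers of $h$ occur.

Borel summation and a cut-off give a quasi-mode as in Lemma \ref{lem:res}(ii). The guided frequency next to it has $\lambda\to\lambda_j$, so it is $x_j$. This proves \eqref{eq:real}. The same holds for $j\pm1$, so the gaps around $x_j$ exceed $1/m$. Hence $k_j$ is simple and satisfies \eqref{eq:single}, and it is the only resonance in the disk of Theorem \ref{th:C}. Moreover $v$ equals the quasi-mode modulo $\Oc(m^{-\infty})$. It remains to evaluate $\gamma_j$.

\subsection{Wells at the boundary}
Normalize now $\int v^2\dd t=1$. By \S\ref{ss:real}, the quantities $v(0)^2$ and $2x_j\int\rho^2v^2\dd t$ have complete expansions in powers of $m^{-\beta}$. Their leading terms are
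\[
 a_0^2\,h^{-6}\,\psi_j'(0)^2/(mT_0)^2\qquad\text{and}\qquad 2mn_0 .
\]
Likewise $\Gamma(x_j)\e^{2A(x_j)}$ has a complete expansion with leading term $mT_0$. Inserting these in \eqref{eq:vbc} and \eqref{eq:gamow} gives \eqref{eq:bdry}.

\subsection{Interior wells}\label{ss:int}
Let $L$ be large and $t_L=t_*+Lh^2$. On $[t_L,0]$ we have $P\asymp m^2s^\nu$ and $P^{(i)}=\Oc(m^2s^{\nu-i})$ for $i=1,2$. So Lemma \ref{lem:olver}(i) applies with $\Vc=\Oc(1/L)$. Decompose $v$ on the two solutions of that lemma, using \eqref{eq:vbc} and $\sqrt{P(0)}=mT_1(1+o(1))$. At $t_L$ one of the two terms is negligible, and
\[
 v(t_L)=v(0)\,\frac{a_0T_1+T_*}{2a_0T_1}\Big(\frac{P(0)}{P(t_L)}\Big)^{1/4}\exp\Big(\int_{t_L}^0\sqrt P\Big)\big(1+\Oc(1/L)+o(1)\big).
\]
With $\int v^2\dd t=1$, we have as $m\to\infty$
\[
 h^2v(t_L)^2\to\psi_j(L)^2,\qquad h^4P(t_L)\to\omega L^\nu-\lambda_j,\qquad \int_{t_*}^{t_L}P_+^{1/2}\to\int_0^L(\omega\sigma^\nu-\lambda_j)_+^{1/2}.
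\]
The limit $C_j$ exists and is positive, by Lemma \ref{lem:olver}(i) applied to $\psi_j$. Letting $L\to\infty$, we find
\[
 v(0)^2=\frac{4a_0^2T_1}{(a_0T_1+T_*)^2}\,\frac{C_j}{mh^4}\exp\Big(-2\int_{t_*}^0P_+^{1/2}\Big)(1+o(1)).
\]
Since $\mu_j=(1+o(1))\,v(0)^2/(2a_0m\rho_*)$, this gives \eqref{eq:int}.

\subsection{Complete expansion in case \textsc{(c)}}\label{ss:wkb}
For $\nu=2$ the function $d$ is smooth. The function $\e^{-md}u$ solves \eqref{eq:v} if
\[
 2d'u'+(d''-\lambda\hat\rho^2)u=m^{-1}(u''-bu).
\]
We look for $u\sim\sum m^{-i}u_i$ and $\lambda\sim\lambda_j+\sum_{i\ge1}m^{-i}\lambda^{(i)}$, where $\lambda_j=(2j+1)\sqrt\omega$. The quotient $(d''-\lambda_j\hat\rho^2)/(2d')$ is $-j/s$ plus a smooth function. So the transport operator is $s\partial_s-j$, up to smooth positive factors on both sides. We take for $u_0$ its null solution, which is $s^j$ times a positive function.

The equation $(s\partial_s-j)f=g$ has a smooth solution if and only if $g^{(j)}(0)=0$. At order $i$ the right-hand side contains $\lambda^{(i)}\hat\rho^2u_0$, so this condition determines $\lambda^{(i)}$. By induction, $u_i=\Oc(|s|^{j-2i})$ when $2i\le j$.

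To satisfy \eqref{eq:vbc} we add a reflected wave $\e^{-m(2d(0)-d)}\tilde u$, cut off near $t=0$. Its transport equations are regular there, and \eqref{eq:vbc} determines the series $\tilde u(0)$. The leading ratio is
\[
 \tilde u_0(0)/u_0(0)=(a_0T_1-T_*)/(a_0T_1+T_*)\in(-1,1).
\]
Let $f$ be the sum of the two waves, after Borel summation and a cut-off on the left of $t_*$. By Laplace's method, $\int\rho^2f^2\dd t$ has an expansion in the powers $m^{-i-1/2}$, $i\in\N$. By the vanishing orders of the $u_i$, it is $\asymp m^{-j-1/2}$. Lemma \ref{lem:res}(ii) shows that the frequency of $f$ is $x_j+\Oc(m^{-\infty})$, and that $v=f+\Oc(m^{-\infty})$ for a suitable normalization.

We need the same comparison with a relative error at $t=0$. Fix a large $L$. On $[t_L,0]$ we have $f\asymp s^j\e^{-md}$, and the latter function is decreasing. Also $f$ satisfies \eqref{eq:v} and the boundary condition up to $\Oc(m^{-\infty})f$. So the quotient $g=v/f$ satisfies
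\[
 (f^2g')'=\Oc(m^{-\infty})f^2g,\qquad g'(0)=\Oc(m^{-\infty})g(0),\qquad g(t_L)=1+\Oc(m^{-\infty}).
\]
Integration from $0$ gives $g'=\Oc(m^{-\infty})\sup|g|$, whence $g(0)=1+\Oc(m^{-\infty})$. Therefore $\mu_j$ is $m^{j-1/2}\e^{-2md(0)}$ times a series in $m^{-1}$ with positive first term. Similarly, $\Gamma(x_j)$ is $m\,\e^{-2mS(1/\rho_*)}$ times such a series. This proves the expansion in Theorem \ref{th:C}(ii).

\subsection{Visible wells}
Let the well be only visible. Choose $t_1<t_*$ and an index $\tilde n$ that equals $n$ for $t\ge t_1$ and for which the well is dominant. We mark with a tilde the objects attached to $\tilde n$, and we set $x_j^*=\tilde x_j$.

There are $\Oc(m)$ guided frequencies in $\Dc$. So we can find two circles centered at $x_j^*$, with radii in $[\frac12m^{-N},m^{-N}]$ and $[2m^{-N},3m^{-N}]$, at distance at least $cm^{-N-1}$ from $\Xc\cup\tilde\Xc$. Widths are positive. By \eqref{eq:sum}, it is thus enough to prove that, for each of these circles $\Cc$,
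\begin{equation}\label{eq:compare}
 \sum_{x_l\text{ inside }\Cc}\gamma_l-\tilde\gamma_j=\frac{-1}{2\pi\ic}\oint_\Cc\Gamma\,(G-\tilde G)\dd k=\Oc(\e^{-cm})\,\tilde\gamma_j .
\end{equation}
The formulas already proved give $\tilde\mu_j\ge\e^{-2md(0)-o(m)}$. With $u$ as in \eqref{eq:G},
\[
 |G-\tilde G|=|\langle(\tilde\Lc-\Lc)u,\tilde u\rangle|\le C\,\|u\|_{t<t_1}\|\tilde u\|_{t<t_1}.
\]
On $\Cc$ both resolvents are polynomially bounded. We claim that
\begin{equation}\label{eq:agmon}
 \|u\|_{t<t_*}+\|\tilde u\|_{t<t_*}\le\e^{-md(0)+o(m)},\qquad \|\tilde u\|_{t<t_1}\le\e^{-cm}\|\tilde u\|_{t<t_*}.
\end{equation}
These estimates imply \eqref{eq:compare}.

For the first one, let $F$ be a functional supported in $t\le t_*$, and let $w=\Lc^{-1}F$. Then $\langle F,u\rangle=w(0)$. Apply Lemma \ref{lem:res}(iii) with $\Psi=(1-\eta)(d-\eta)_+$ for $t>t_*$ and $\Psi=0$ otherwise, where $\eta>0$ is arbitrarily small. This is allowed because the well is visible. We obtain $|\langle F,u\rangle|\le m^C\e^{-m\Psi(0)}\|F\|_*$, and the same holds for $\tilde u$.

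For the second one, take $t_2\in(t_1,t_*)$. Multiply $\tilde u$ by a cut-off that equals $1$ for $t\le t_2$ and is supported in $t<t_*$. Then apply Lemma \ref{lem:res}(iii) for $\tilde n$, with $\Psi$ equal to a small positive constant for $t\le t_1$ and to $0$ for $t\ge t_2$.

\subsection{Comparison with the quasi-resonances}
Let $w$ be the radial part of the normalized quasi-mode of \cite{BDM} attached to $x=\ku_j(m)$. It satisfies the transmission conditions, and it satisfies the equation up to $\Oc(m^{-\infty})$ in $\mathrm L^2$. Its support can be taken as close to $r_*$ as we wish, and its mass in the disk tends to $1$.

\smallskip
\emph{The case $\rho_*>1$.} Apply Green's formula in $r>1$ against $\Hs_m^{(1)}(xr)/\Hs_m^{(1)}(x)$, whose modulus is at most $1$ by Lemma \ref{lem:hankel}(i). This gives $(aw')(0)-\Lambda(x)w(0)=\Oc(m^{-\infty})$. Since $\Gamma(x)$ is exponentially small, $\|\Lc(x)w\|_*=\Oc(m^{-\infty})\|w\|$. Lemma \ref{lem:res}(ii) and Theorem \ref{th:A}(i) now prove Proposition \ref{pr:polar}.

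For a visible well, the same argument applied to $\tilde n$ gives $x=\tilde x_i+\Oc(m^{-\infty})$ for some $i$. Since $\lambda\to\lambda_j$ along $\ku_j(m)$, we have $i=j$ by \S\ref{ss:real}. This ends the proof of Theorem \ref{th:C}.

\smallskip
\emph{The case $\rho_*\le1$.} This occurs only in case \textsc{(c)}. Then $m\le x\le Cm$, and $w$ is compactly supported in $t<0$. Let $\delta=m^{-N}$ with $N\ge1$. By Lemma \ref{lem:hankel}, we have $\Gamma(x)\ge1$, and $\Lambda(k)=\Lambda(x)+o(1)$ for $|k-x|\le\delta$. Consider
\[
 \Xi(k)=\frac{(a\vp')(0)-\Lambda(k)\vp(0)}{(a\vp')(0)-\overline{\Lambda(\bar k)}\,\vp(0)} .
\]
By \eqref{eq:green}, $\Im(a\vp'\bar\vp)(0)\ge0$ when $\Im k\le0$. So $\Xi$ is holomorphic with $|\Xi|\le2$ on the closed lower half-disk, and $|\Xi|=1$ on its diameter. On the diameter, $\Xi=1$ only where $\vp(0)=0$. This happens $\Oc(m)$ times, so the oscillation of $\arg\Xi$ is $\Oc(m)$.

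The function $w$ is a quasi-mode for two self-adjoint problems with discrete spectrum in $\mathrm L^2(a\rho^2\dd t)$. Their boundary conditions are $\vp(0)=0$ and $(a\vp')(0)=B(x)\vp(0)$, with $x$ frozen. So each has an eigenfrequency $x+\Oc(m^{-\infty})$. At the first $\Xi=1$, and at the second $\Xi=-1+o(1)$.

Suppose that $\Xi$ has no zero in the half-disk. Let $\varpi$ be the harmonic measure of its arc. Then $U=\varpi\log2-\log|\Xi|$ is harmonic, non-negative, and zero on the diameter. By the Poisson formula for its odd extension, the values of $\partial_yU$ on the middle half of the diameter have one sign and are mutually comparable. There $\partial_yU=\partial_x\arg\Xi+\Oc(1/\delta)$, and the integral of this is $\Oc(m)$. Hence $|\partial_x\arg\Xi|\le Cm/\delta$ there, which contradicts the previous paragraph. So there is a resonance within $m^{-N}$ of $x$. This proves Proposition \ref{pr:polar}.\qed

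\subsection{Twin wells}
We prove Proposition \ref{pr:twin}. Here $a=1$. Choose $\rho$ symmetric about $t=-1$ on $[-2,0]$, with $\rho'(0)<0$. Let it take values in $[2,\frac52]$ there, except for two bumps inside $I=[-1-2s_*,-1+2s_*]$, with non-degenerate maxima $\rho_*=3$ at $-1\pm s_*$. Continue it to $t<-2$ so that Assumption \ref{as:n} holds and $\rho<3$ away from these two maxima. Take $t_*=-1+s_*$. If the bumps are narrow enough, then
\begin{equation}\label{eq:narrow}
 2s_*<\min\big(d(0),S(1/3)\big).
\end{equation}

For $|x-x_j^*|\le1$ we have $|P|\le m^2$ everywhere and $P>0$ outside $I$. The first fact gives $|(\log|Z_w|)'|\le m$. So \eqref{eq:mono} and \eqref{eq:prufer} at $t=-1$ show that the gaps of $\Xc$ in this range are at least $c\,\e^{-4ms_*}$. By \eqref{eq:narrow} they are exponentially larger than $\Gamma$. By Theorem \ref{th:A}, each $x_l$ near $x_j^*$ thus gives a simple resonance of width $\gamma_l(1+o(1))$.

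Let $|x_l-x_j^*|\le2m^{-N}$ and $\sup|\vp|=1$. The reflected function $\vp^\sharp(t)=\vp(-2-t)$ solves the same equation on $[-2,0]$. By Lemma \ref{lem:res}(iii) and the equation, the Cauchy data of $\vp$ at $0$ and $-2$ are at most $\e^{-md(0)+o(m)}$. The Wronskian of $\vp$ and $\vp^\sharp$ is constant, so
\[
 |\vp\vp'|(-1)\le\e^{-2md(0)+o(m)},\qquad\text{whereas}\qquad|Z_\vp(-1)|\ge\e^{-2ms_*}.
\]
Hence one of $\vp(-1)$, $\vp'(-1)$ is at most $\e^{-2md(0)+2ms_*+o(m)}$. For one choice of sign, we deduce $|\vp\pm\vp^\sharp|\le\e^{-2md(0)+4ms_*+o(m)}$ on $I$, which is exponentially small.

The compactness argument of \S\ref{ss:real}, applied at both wells, now shows that the normalized function $\vp$ has the limit profile $\pm\psi_j/\sqrt2$ at each of them. Moreover $A(x_l)-A(x_j^*)=\Oc(m^{(1-N)/2})$. So the computation of \S\ref{ss:int} gives $\gamma_l=(\frac12+o(1))\Delta_j(m)$. As the widths in the disk add up to $\Delta_j(m)$, there are exactly two of them.\qed

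%============================
\section{Uniform asymptotics with one turning point}\label{sec:a}
%============================

We prove Theorem \ref{th:D}. If $\ell<n_0$, its hypothesis persists for a slightly larger $\ell$. If $\ell=n_0$, all guided frequencies exceed $m/\ell$. So the end point $m/\ell$ needs no special care. We take $\ve$ so small that $(1+\ve)/\ell<1-\ve$.

\subsection{Airy approximation}
For real $x\ge m/\ell$, the function $P$ has a single zero $t_0\le0$, and $P=m^2f$ with $f=1-\rho^2/\rho(t_0)^2$. The derivatives of $\log\rho$ are bounded, $(\log\rho)'\ge c$ where $\rho\le\ell$, and $\rho\asymp\e^t$. So near $t_0$ the functions $f$ form a bounded smooth family with a uniformly simple zero. Away from $t_0$,
\[
 |f|\asymp\max(1,\e^{2(t-t_0)}),\qquad f',f''=\Oc(\e^{2(t-t_0)}).
\]
Therefore Lemma \ref{lem:olver}(ii) applies on $\R_-$ with $\Vc=\Oc(1/m)$, uniformly in $x$. Let $\zeta=-\xi$, so that $\zeta\zeta'^2=Q$. Up to a factor, $v=\zeta'^{-1/2}U(\zeta)$, where for $\zeta\ge0$
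\begin{equation}\label{eq:airy}
 U=\As+\Oc(m^{-1})(1+\zeta)^{-1/4},\qquad \partial_\zeta U=\As'+\Oc(m^{-1})(1+\zeta)^{1/4}.
\end{equation}
At $t=0$ we have $\frac23\zeta^{3/2}=\Phi$, $q=\zeta'\sqrt\zeta$, $\zeta'\ge cm^{2/3}$ and $\zeta''/\zeta'=\Oc(1)$.

Let $\vartheta$ be the continuous argument of $\zeta^{-1/2}\As'(\zeta)+\ic\As(\zeta)$ that equals $(j+1)\pi$ at $\as_j$. As a function of $\Phi=\frac23\zeta^{3/2}$, it satisfies
\begin{equation}\label{eq:theta}
 \frac{\mathrm d\vartheta}{\mathrm d\Phi}=1+\frac{\sin2\vartheta}{6\Phi},\qquad \vartheta=\Phi+\frac\pi4+\Oc(\Phi^{-1}).
\end{equation}
If $\zeta(0)\ge1$, then \eqref{eq:airy} gives, for the argument that counts the zeros of $\vp$,
\begin{equation}\label{eq:phase}
 \arg\big(\vp'(0)+\ic q\vp(0)\big)=\vartheta(\Phi)+\Oc(m^{-1}+q^{-1}).
\end{equation}

\subsection{Total internal reflection: real parts}
Let $x=x_j\le(1-\ve)m$. In this range $\zeta'(0)\asymp m^{2/3}$. We have $\zeta(0)\ge1$, since otherwise \eqref{eq:airy} would give $\vp'(0)/\vp(0)=\Oc(m^{2/3})$, whereas $|B|\asymp m$. As $\vp_j$ has $j$ zeros, the left side of \eqref{eq:phase} is $(j+1)\pi-\alpha$, where
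\[
 \alpha=\arctan(a_0q/|B|)=\Oc\big((\Phi/m)^{1/3}\big),\qquad \alpha=\tfrac12\arg\Rs+\Oc(\e^{-cm}).
\]
Integrating \eqref{eq:theta} between $\Phi$ and $\frac23\as_j^{3/2}$, we get
\[
 \tfrac23\as_j^{3/2}-\Phi=\alpha+\Oc(m^{-2/3})+\Oc(\alpha^2/\Phi)=\alpha+\Oc(m^{-2/3}).
\]
This is \eqref{eq:BS} at $x_j$. The $x$-derivative of $\Phi+\alpha$ is bounded where $\zeta(0)\ge1$, so $x_{j+1}-x_j\ge c$. Hence $k_j$ is simple and satisfies \eqref{eq:single}. In particular we may replace $\Re k_j$ by $x_j$ in all the formulas to be proved.

\subsection{Total internal reflection: widths}
Put $Q_1=Q-b$. For any smooth $g$, equation \eqref{eq:v} implies
\begin{equation}\label{eq:virial}
 \big(g\,(v'^2+Q_1v^2)-g'vv'+\tfrac12g''v^2\big)'=\big(2Q_1g'+Q_1'g+\tfrac12g'''\big)\,v^2 .
\end{equation}
We choose $g$ so that the right side is almost $2x\rho^2v^2$. Let $z=x/m$ and $F=z^2\rho^2-1=(t-t_0)F_1$, where $F_1$ is smooth and positive. For smooth $\phi$, the equation $2Fg'+F'g=\phi$ has the solution
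\[
 (K\phi)(t)=\frac1{2\sqrt{F_1(t)}}\int_0^1\Big(\frac{\phi}{\sqrt{F_1}}\Big)\big(t_0+s(t-t_0)\big)\frac{\mathrm ds}{\sqrt s}.
\]
It is smooth in $(t,z)$ across the turning point, even when $t_0$ reaches $0$. Set
\[
 g_0=K(2z\rho^2),\qquad g_{i+1}=K\big(2bg_i'+b'g_i-\tfrac12g_i'''\big),\qquad g=\sum_{i<N}m^{-1-2i}g_i .
\]
Then $2Q_1g'+Q_1'g+\frac12g'''=2x\rho^2+\Oc(m^{1-2N})$ on compact sets. Moreover $g_0(0)=m\tau/q$, and this is a smooth positive function of $z\in[1/\ell,1)$.

We cut $g$ off in a fixed region far to the left. There $v$ is exponentially small compared with $\|\rho v\|_{\mathrm L^2}$, by Lemma \ref{lem:res}(iii) and \eqref{eq:green}. Integration of \eqref{eq:virial} gives
\[
 \big(1+\Oc(m^{-2N})\big)\,2x\int\rho^2v^2\dd t=\big(g\,(v'^2+Q_1v^2)-g'vv'+\tfrac12g''v^2\big)(0).
\]
By \eqref{eq:vbc} and Lemma \ref{lem:hankel}(ii), it follows that $1/(m\mu_j)$ has a uniform expansion in powers of $m^{-1}$ with coefficients smooth in $z$. Its leading term is positive, and
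\[
 \frac1{\mu_j}=\frac{\tau}{a_0q}\,(B^2+a_0^2q^2)\big(1+\Oc(m^{-1})\big).
\]
With \eqref{eq:single} and the expansion of $\Gamma$, this proves (iii). It also proves \eqref{eq:fresnel} in this range, because
$1-|\Rs|^2=4a_0q\Gamma/\big(B^2+(\Gamma+a_0q)^2\big)$.

\subsection{The critical angle and beyond}
Let $x\ge(1+\ve)m/\ell$. Then $q\asymp x$, $\Phi\ge cm$ and $-t_0\ge c$. We have
\[
 \tau=\int_0^{-t_0}\rho(t_0+s)\Big(1-\frac{\rho(t_0)^2}{\rho(t_0+s)^2}\Big)^{-1/2}\dd s .
\]
The expression in large parentheses is $\asymp\min(s,1)$, and its $t_0$-derivative is $\Oc(\min(s,1))$. Since $\mathrm dt_0/\mathrm dx=\Oc(1/x)$, we obtain $\tau\asymp1$ and $\mathrm d\tau/\mathrm dx=\Oc(1/x)$.

Freeze $q,\Phi,\tau$ at their values at $x$, and set
\[
 \Theta(k)=\frac{\vp'(0,k)-\ic q\vp(0,k)}{\vp'(0,k)+\ic q\vp(0,k)},\qquad
 \Theta_0(k)=\e^{-2\ic(\Phi+\pi/4+\tau(k-x))},\qquad
 \Rs_0(k)=\frac{\Lambda(k)-\ic a_0q}{\Lambda(k)+\ic a_0q}.
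\]
Near $x$, the resonances are the zeros of $\Theta-\Rs_0$, with their multiplicities. By Lemma \ref{lem:hankel}(iv), $\Rs_0'=\Oc(m^{-2/3})$ for $|k-x|\le Y+2$.

By \eqref{eq:green}, $|\Theta|\le1$ for $\Im k\le0$, with equality on the real axis. The same is true of $\Theta_0$. Let $L=\log m$. By \eqref{eq:theta} and \eqref{eq:phase}, $\Theta-\Theta_0=\Oc(L^2/m)$ on $[x-L,x+L]$. Consider the lower half-disk with this diameter. Its arc has harmonic measure $\Oc(1/L)$ at the points with $|k-x|\le Y+2$. At these points the two-constants theorem gives
\[
 |\Theta-\Theta_0|\le C\,(L^2/m)^{1-C/L}=\Oc(L^2/m).
\]
By Schwarz reflection, this holds in the full disk $|k-x|\le Y+2$. Cauchy's estimate then gives $\Theta'/\Theta=-2\ic\tau+\Oc(m^{-2/3})$ for $|k-x|\le Y+1$.

Let $k=x+\ic y$ be a resonance with $y\ge-Y$. It is simple, because $|\Theta'|\ge c$. Since $|\Rs_0(k)|=|\Theta(k)|\ge c$, integration from $x$ to $k$ yields
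\[
 2\tau y\,\big(1+\Oc(m^{-2/3})\big)=\log|\Theta(k)|=\log|\Rs(x)|+\Oc(|y|\,m^{-2/3}).
\]
This is \eqref{eq:fresnel}. Comparing arguments gives $\Phi+\frac12\arg\Rs=(j+\frac34)\pi+\Oc(m^{-2/3})$ for some $j\ge cm$. This is \eqref{eq:BS}, because $\frac23\as_j^{3/2}=(j+\frac34)\pi+\Oc(1/j)$.

Finally, under the hypotheses of (ii), $\Theta-\Rs_0=\Theta_0-\Theta_0(x+\ic y)+\Oc(m^{-2/3})$ near $x+\ic y$. Rouch\'e's theorem gives (ii).\qed

%============================
\section{Uniform asymptotics in cases \textsc{(b)} and \textsc{(c)}}\label{sec:bc}
%============================

We prove Theorem \ref{th:E}. In case \textsc{(c)}, take $\ell$ so close to $n_0$ that the extension of $\rho$ decreases strictly down to a value less than $\ell$, with non-zero derivative. By Theorem \ref{th:B} we have to evaluate $\gamma_j$. Passing to subsequences, we may assume that $j$ is either fixed or tends to infinity with $m$.

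\subsection{Fixed $j$}
In case \textsc{(b)}, $\tau\to\pi n_0/(2\sqrt\omega)$ and $q^2/m\to(4j+3)\sqrt\omega$. In case \textsc{(c)}, $\tau\to\pi\rho_*/\sqrt\omega$ and $\xi(0)\to+\infty$, so that
\[
 \Zs=mT_1(1+o(1)),\qquad \Im\Zs=\frac{\xi'(0)}{\pi|\Ws(\xi(0))|^2}=mT_1\exp\Big(-2\int_{t_*}^0P_+^{1/2}\Big)(1+o(1)).
\]
With the constants of Example \ref{ex:abc}, formula \eqref{eq:E} reduces to \eqref{eq:bdry} or \eqref{eq:int}.

\subsection{Large $j$}
Now $F_j\to1$ by Stirling's formula, and $\lambda=(x^2\rho_*^2-m^2)/m\to\infty$ by \S\ref{ss:real}. Set $s_0=(\lambda/m)^{1/2}=\Oc(1)$ and $\sigma=(t-t_*)/s_0$. Then \eqref{eq:v} reads
\[
 \partial_\sigma^2v=(\lambda^2f+s_0^2b)\,v,\qquad f=s_0^{-2}(1-\hat\rho^2)-\hat\rho^2 .
\]
The zeros of $f$ are uniformly simple and satisfy $|\sigma|\asymp1$. For large $|\sigma|$ and bounded $t$, we have $f\asymp\sigma^2$, $\partial_\sigma f=\Oc(|\sigma|)$ and $\partial_\sigma^2f=\Oc(1)$. A neighborhood of $t=-\infty$ contributes $\Oc(1/m)$ to $\Vc$, as in Section \ref{sec:a}. So Lemma \ref{lem:olver} applies on each side of $t_*$ with $\Vc=\Oc(1/\lambda)$.

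Let $u$ be the complex solution approximated by $Q^{-1/4}\exp(\ic\int\sqrt Q)$ near $t_*$ in case \textsc{(b)}, and by $(\pi/\xi')^{1/2}\Ws(\xi)$ for $t\ge t_*$ in case \textsc{(c)}. We evaluate the constant $\Jc=|uv'-u'v|^2$ at $t_*$ and at $0$:
\begin{equation}\label{eq:J}
 \Jc=\big(Q^{-1/2}v'^2+Q^{1/2}v^2\big)(t_*)\,(1+o(1))=\frac{v(0)^2\,|\Zs-B/a_0|^2}{\Im\Zs}\,(1+o(1)).
\end{equation}
In the last expression we used $u'(0)/u(0)=\Zs(1+o(1))+\Oc(1/s_0)$, with $1/s_0=o(m)$. There is no cancellation, because $-B\asymp m$ and $\Re\Zs\ge0$; the function $|\Ws|$ is increasing by \cite[(9.11.4)]{DLMF}.

On the interval $\{Q>0\}$, Lemma \ref{lem:olver} gives $v^2\le C\Jc Q^{-1/2}$. At a fixed distance in $\sigma$ from the turning points it gives
\[
 v=\Jc^{1/2}Q^{-1/4}\Big(\sin\Big(\int\sqrt Q+\mathrm{const}\Big)+o(1)\Big).
\]
The phase has $\sigma$-derivative $\asymp\lambda$ there, so $\sin^2$ averages to $\frac12$. The singularities of $|f|^{-1/2}$ are uniformly integrable. Hence
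\[
 2x\int_{Q>0}\rho^2v^2\dd t=\Jc\,\tau\,(1+o(1)),\qquad \tau=\int_{Q>0}x\rho^2Q^{-1/2}\dd t\asymp1 .
\]

It remains to bound the part where $P>0$. Let $l=s_0\lambda^{-2/3}$. At a turning point, $\vp^2\le C\Jc l$ and $|\vp\vp'|\le C\Jc$. Beyond it, $|\vp|$ decreases by \eqref{eq:mono}, and $\int P\vp^2\le C\Jc$ by \eqref{eq:green}. Moreover $P\ge cl^{-2}$ at distance at least $l$ from the turning point. So
\[
 x\int_{P>0}\rho^2v^2\dd t\le C\Jc\,ml^2=C\Jc\lambda^{-1/3}=o(\Jc).
\]
By \eqref{eq:vbc} and \eqref{eq:J},
\[
 \frac1{\mu_j}=B'+\frac{\tau\,|B-a_0\Zs|^2}{a_0\Im\Zs}\,(1+o(1)).
\]
The second term is at least $cm$, whereas $B'=\Oc(1)$. This proves \eqref{eq:E}.\qed

\appendix
\renewcommand\thetheorem{\thesection.\arabic{theorem}}

%============================
\section{Technical lemmas}
%============================

\subsection{Hankel functions of large order}

\begin{lemma}\label{lem:hankel}
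The following holds for large $m$.

(i) The function $\mathsf N=|\Hs_m^{(1)}|^2$ has a negative derivative on $(0,\infty)$, and $\Gamma(x)\ge1$ for $x\ge m$.

(ii) Formulas \eqref{eq:debye} hold in a complex neighborhood of any compact subset of $(0,1)$. They extend to complete expansions in powers of $m^{-1}$ with holomorphic coefficients.

(iii) $\Re\Lambda(k)<0$ if $\Re k>0$ and $|k|\le m/2$.

(iv) Fix $\ve,Y>0$. For $x\ge\ve m$, the function $\Lambda$ is holomorphic in $|k-x|\le Y$, and $|\Lambda'|\le Cx\,m^{-2/3}$ there.
\end{lemma}

\begin{proof}
Item (i) follows from Nicholson's integral \cite[(10.9.30)]{DLMF} and $\mathsf N(m)\asymp m^{-2/3}$.

The other items rest on the Airy-type expansions of $\mathsf J_m(mz)$, $\mathsf Y_m(mz)$, $\Hs_m^{(1)}(mz)$ and their derivatives, which are uniform for $|\arg z|\le\pi/2$ \cite[\S10.20]{DLMF}. In (ii) and (iii), the Airy functions have a large argument away from the negative axis. Replacing them by their own expansions gives Debye's series, in which
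\[
 \mathsf J_m(mz)=\Oc(\e^{-mS}),\qquad \mathsf Y_m(mz)\sim-\Big(\frac2{\pi mT}\Big)^{1/2}\e^{mS}\Big(1+\sum_{i\ge1}\mathsf y_i(z)m^{-i}\Big).
\]
It also gives $\Lambda(mz)=-mT(z)(1+\Oc(m^{-1}))$. This proves (ii) and (iii).

For real $z=x/m\ge\ve$, let $\zeta(z)$ be the variable of \cite[\S10.20]{DLMF} and $w=\e^{2\ic\pi/3}m^{2/3}\zeta$. The same expansions give
\[
 \Lambda(x)^2=m^{4/3}\,\e^{-2\ic\pi/3}\,\frac{1-z^2}{\zeta}\Big(\frac{\Ai'(w)}{\Ai(w)}\Big)^2\big(1+\Oc(m^{-2/3})\big).
\]
On the line $\e^{2\ic\pi/3}\R$, the functions $\Ai$ and $\Ai'$ have no zero, and $(\Ai'/\Ai)^2=w+\Oc(1)$. Also $(1-z^2)/\zeta=\Oc(z^2)$. Hence $\Lambda^2=m^2-x^2+\Oc(x^2m^{-2/3})$. The Riccati equation $k\Lambda'=m^2-k^2-\Lambda^2$ now gives (iv) at $k=x$, together with $|\Lambda(x)|\le Cx$.

Differentiating the Riccati equation gives $\Lambda''=-2-(1+2\Lambda)\Lambda'/k$. By Gronwall's lemma, the bound on $\Lambda'$ persists along any segment of length $Y$ from $x$, as long as $|\Lambda-\Lambda(x)|\le x$. This last condition then holds along the whole segment.
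\end{proof}

\subsection{Liouville--Green and Airy approximations}
The following is the form in which we use \cite[Ch.~6, Thms.~2.1, 2.2, and Ch.~11, Thm.~3.1]{Olv}.

\begin{lemma}\label{lem:olver}
Consider $v''=(P+b)v$ on an interval, with $P,b$ real and smooth, and set $\mathcal E=|P|^{-1/4}(|P|^{-1/4})''-b|P|^{-1/2}$. Below, $C$ is an absolute constant.

(i) If $P$ does not vanish and $\Vc:=\int|\mathcal E|\le1$, there are solutions
\[
 |P|^{-1/4}\exp\Big(\pm\int\sqrt P\Big)(1+\epsilon_\pm),\qquad|\epsilon_\pm|+|P|^{-1/2}|\epsilon_\pm'|\le C\Vc .
\]

(ii) Suppose that $P$ has exactly one zero $t_0$, which is simple. Let $\xi$ be the smooth monotone solution of $\xi\xi'^2=P$. If $\Vc:=\int\big|\mathcal E-\frac5{16}|P|^{1/2}|\xi|^{-3}\big|\le1$, there are solutions $|\xi'|^{-1/2}(\Ai(\xi)+\epsilon_-)$ and $|\xi'|^{-1/2}(\Bi(\xi)+\epsilon_+)$ with
\[
 (1+|\xi|)^{1/4}|\epsilon_\pm|+(1+|\xi|)^{-1/4}|\partial_\xi\epsilon_\pm|\le C\Vc\exp\big(\pm\tfrac23\xi_+^{3/2}\big).
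\]
\end{lemma}

Suppose that $P=\lambda^2f$, where $f$ and $b$ range over bounded smooth families and the zero of $f$ is uniformly simple. Then the integrand in (ii) is $\Oc(\lambda^{-1}|t-t_0|^{-1/2})$ near $t_0$, so that a neighborhood of $t_0$ contributes $\Oc(1/\lambda)$ to $\Vc$.

\end{document}
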